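\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\X{{\R^d}}
\newcommand\cL{{\mathcal L}}
\newcommand\cK{{\mathcal K}}
\newcommand\cD{{\mathcal D}}
\newcommand\cP{{\mathcal P}}
\newcommand\Bbs{B_{\mathrm{bs}}}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\Ga{\Gamma}
\newcommand\ga{\gamma}
\newcommand\ind{{\mathbf 1}}
\newcommand\hL{{\hat L}}
\newcommand\hT{{\hat T}}
\newcommand\hP{{\hat P}}
\newcommand\Ka{\overline{\cK_{\alpha C}}}
\newcommand\pair[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\title{A short construction of the evolution of states for~the~Glauber dynamics in continuum}
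\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Finkelshtein, Kondratiev and Kutoviy on
the correlation functions of the Glauber dynamics in continuum. The semigroup is
obtained by iterating one elementary step, made of a thinning and a single birth
attempt. The evolution of states and its exponential ergodicity are read off from
this step.
\end{abstract}

\section{Introduction}

In the Glauber dynamics in continuum every particle dies at rate one, and new
particles appear at a rate which makes the grand canonical Gibbs measures
reversible. The equilibrium process may be built from a Dirichlet form, see, e.g.,
\cite{KoLy}. Away from equilibrium one often works with the hierarchy of equations
for correlation functions, as in \cite{KKZh}. One has then to solve the hierarchy,
to show that the solution remains the correlation function of a state, and to find
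its limit for large times.

For a non-negative potential and small activity this was done by Finkelshtein,
Kondratiev and Kutoviy \cite{FKK}. Their proof rests on \cite{FKKZh}, where the
semigroup is approximated, in infinite and in finite volume, by Markov chains with
arbitrarily many births per step. Other constructions use perturbation theory for
analytic or substochastic semigroups \cite{FKK2,FKKoz,FrKu}, and positivity then
needs a separate argument. In \cite{FKKoz} it is derived from the infinite particle
process of Garcia and Kurtz \cite{GK}. In \cite{FrKu}, which allows much more
general rates, one localizes the dynamics and the initial data, identifies the
result with an auxiliary evolution, and removes both localizations. For the
ergodicity of related models see \cite{KKM,Fr}.

Here we derive these results from the single operator
\[
V_\delta=(1+\delta B_{\La_\delta})(1+\delta N)^{-1}.
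\]
In this formula $-N$ is the death part of the generator, and $B_{\La_\delta}$ is the
birth part restricted to a ball of volume $1/(z\delta)$, where $z$ is the activity.
The choice of volume makes the first factor a Markov operator, namely one birth
attempt. The second factor is a mixture of thinnings, and it absorbs the
unboundedness of the first: on $n$-point functions the norm of $V_\delta$ is at most
$(1+q\delta n)/(1+\delta n)$ with $q\le1$. Chernoff's product formula now gives the
semigroup. The Markov property of the two factors gives positive definiteness
(Theorem~\ref{thm:pos}), and the value of the bound at $n=1$ gives ergodicity
(Theorem~\ref{thm:erg}). No process, finite volume semigroup or expansion in the
number of births is needed for this.

These two theorems contain \cite[Theorems 4.2 and 5.3]{FKK}, with the same constants
and for a larger class of initial data. The remaining one, \cite[Theorem 3.8]{FKK},
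concerns the particular chain used there. We prove it too, with a rate of
convergence (Theorem~\ref{thm:appr}), although nothing else depends on it. The idea
of discretizing time while the volume grows is taken from \cite{FKKZh}, and the
birth step is the familiar uniformization of a bounded jump rate. Our contribution
is the choice of $V_\delta$. No result of \cite{FKK} or \cite{FKKZh} is assumed.

\section{Basic facts and notation}

Let $\Ga$ be the space of locally finite subsets of $\X$ with its usual
$\sigma$-algebra. We write $\Ga_0$ for the finite subsets, $\Ga^{(n)}$ for those with
$n$ points, and $\Ga_\La$ for those contained in a bounded Borel set $\La$. The
Lebesgue--Poisson measure $\la$ on $\Ga_0$ is given by
\[
\int_{\Ga_0}G\,d\la=G(\emptyset)+\sum_{n\ge1}\frac1{n!}\int_{(\X)^n}
G(\{x_1,\dots,x_n\})\,dx_1\cdots dx_n .
\]
For $e_\la(f,\eta):=\prod_{x\in\eta}f(x)$ and $f\in L^1(\X)$ this yields
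\begin{equation}\label{exp}
\int_{\Ga_0}e_\la(f,\eta)\,d\la(\eta)=\exp\int_\X f(x)\,dx .
\end{equation}
Since an $n$-point set has $\binom nj$ subsets with $j$ points, it also yields the
standard identity
\begin{equation}\label{minlos}
\int_{\Ga_0}\sum_{\xi\subset\eta}H(\xi,\eta\setminus\xi)\,d\la(\eta)
=\int_{\Ga_0}\int_{\Ga_0}H(\xi,\zeta)\,d\la(\xi)\,d\la(\zeta)
\end{equation}
for non-negative or integrable $H$.

The $K$-transform of a function $G$ on $\Ga_0$ and its inverse are (see
\cite{Le,KoKu})
\[
KG(\ga):=\sum_{\eta\Subset\ga}G(\eta),\qquad
K^{-1}F(\eta)=\sum_{\xi\subset\eta}(-1)^{|\eta\setminus\xi|}F(\xi).
\]
The first sum is over the finite subsets of $\ga$, and we use it when it converges
absolutely or $G\ge0$. We say that $G$ has \emph{local support} if it vanishes
outside some $\Ga_\La$. The bounded measurable functions with local support which
vanish for large $|\eta|$ form the class $\Bbs$. A probability measure (state) $\mu$
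on $\Ga$ has \emph{correlation function} $k_\mu$ if
\begin{equation}\label{corr}
\int_\Ga KG\,d\mu=\int_{\Ga_0}G\,k_\mu\,d\la
\end{equation}
for all measurable $G\ge0$, and hence for all $G\in L^1(k_\mu d\la)$.

For $c>0$ let $\cL_c$ and $\cK_c$ be the Banach spaces of (classes of) functions on
$\Ga_0$ with the norms
\[
\|G\|_c:=\int_{\Ga_0}|G(\eta)|\,c^{|\eta|}d\la(\eta),\qquad
\|k\|_{\cK_c}:=\operatorname*{ess\,sup}_{\eta\in\Ga_0}c^{-|\eta|}|k(\eta)| .
\]
The class $\Bbs$ is dense in $\cL_c$, and $\cK_c$ is the dual of $\cL_c$ under
$\pair Gk:=\int Gk\,d\la$. All adjoints refer to this pairing. We denote by $N$ the
multiplication by $|\eta|$. Every power of $N$ is bounded from $\cL_b$ to $\cL_a$ if
$a<b$.

Apart from elementary facts on semigroups, we use only Chernoff's product formula
\cite{Ch}, in the form given in \cite[Theorem III.5.2]{EN}.

\begin{lemma}\label{chernoff}
Let $V_\delta$, $\delta\ge0$, be linear contractions on a Banach space $X$, with
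$V_0=1$. Suppose that $Af:=\lim_{\delta\downarrow0}\delta^{-1}(V_\delta f-f)$ exists
for all $f$ in a dense subspace $\cD$, and that $(1-A)\cD$ is dense. Then the closure
of $(A,\cD)$ generates a strongly continuous contraction semigroup $T(t)$, and
$T(t)f=\lim_{n\to\infty}V_{t/n}^{\,n}f$ for all $f\in X$, $t\ge0$.
\end{lemma}

\section{Non-equilibrium Glauber dynamics}

Fix an activity $z>0$ and an even measurable potential $\phi\ge0$ with
\[
C_\phi:=\int_\X\bigl(1-e^{-\phi(x)}\bigr)dx<\infty ,
\]
and put $E(x,\ga):=\sum_{y\in\ga}\phi(x-y)$. The dynamics has the pre-generator
\[
LF(\ga)=\sum_{x\in\ga}\bigl[F(\ga\setminus x)-F(\ga)\bigr]
+z\int_\X e^{-E(x,\ga)}\bigl[F(\ga\cup x)-F(\ga)\bigr]dx .
\]
For a Borel set $\La\subset\X$ define
\[
B_\La G(\eta):=z\sum_{\xi\subset\eta}\int_\La G(\xi\cup x)\,e^{-E(x,\xi)}\,
e_\la\bigl(e^{-\phi(x-\cdot)}-1,\eta\setminus\xi\bigr)\,dx ,
\]
and let $B_\La^+$ be the same expression with $1-e^{-\phi}$ in place of
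$e^{-\phi}-1$. We omit the index if $\La=\X$. The operator studied in
\cite{FKK,FKKZh} is the image of $L$ under the $K$-transform, namely
\[
\hL:=-N+B .
\]
Set $q(c):=zc^{-1}e^{cC_\phi}$. From now on $C>0$ is fixed and, as in \cite{FKK},
\begin{equation}\label{small}
z\le\min\bigl\{Ce^{-CC_\phi},\,2Ce^{-2CC_\phi}\bigr\},
\end{equation}
that is, $q(C)\le1$ and $q(2C)\le1$. Since $\ln q$ is strictly convex, we have
$q(3C/2)<1$.

We need two properties of the birth operator. For $\La=\X$ both are well known,
cf.\ \cite{FKKZh}.

\begin{lemma}\label{birth}
For every measurable $G$ and every $c>0$,
\begin{equation}\label{Bbound}
\|B_\La G\|_c\le\bigl\|B^+_\La|G|\bigr\|_c
\le q(c)\int_{\Ga_0}|\eta\cap\La|\,|G(\eta)|\,c^{|\eta|}d\la(\eta).
\end{equation}
Moreover, at each $\ga\in\Ga$ where $K(B^+_\La|G|)$ is finite,
\begin{equation}\label{KB}
K(B_\La G)(\ga)=z\int_\La e^{-E(x,\ga)}\sum_{\xi\Subset\ga}G(\xi\cup x)\,dx .
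\end{equation}
\end{lemma}

\begin{proof}
Clearly $|B_\La G|\le B_\La^+|G|$. By \eqref{minlos}, \eqref{exp} and $e^{-E}\le1$,
\[
\bigl\|B^+_\La|G|\bigr\|_c\le ze^{cC_\phi}\int_{\Ga_0}\int_\La|G(\xi\cup x)|\,
c^{|\xi|}\,dx\,d\la(\xi),
\]
which, again by \eqref{minlos}, is the right-hand side of \eqref{Bbound}. To get
\eqref{KB}, sum first over $\zeta=\eta\setminus\xi$ and use
$\sum_{\zeta\Subset\ga\setminus\xi}e_\la(e^{-\phi(x-\cdot)}-1,\zeta)
=e^{-E(x,\ga\setminus\xi)}$. The finiteness assumption justifies the rearrangement.
\end{proof}

Thus $\hL$ is defined in $\cL_C$ on the dense domain
$\cD:=\{G\in\cL_C\mid NG\in\cL_C\}$. For $\delta>0$ let $\La_\delta$ be the ball of
volume $1/(z\delta)$ centred at the origin, and put
\[
J_\delta:=(1+\delta N)^{-1},\qquad
V_\delta:=(1+\delta B_{\La_\delta})J_\delta,\qquad V_0:=1 .
\]
By \eqref{Bbound}, we obtain our basic estimate
\begin{equation}\label{key}
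\|V_\delta G\|_c\le\int_{\Ga_0}\frac{1+q(c)\,\delta|\eta|}{1+\delta|\eta|}\,
|G(\eta)|\,c^{|\eta|}d\la(\eta).
\end{equation}

\begin{proposition}\label{gen}
The closure of $(\hL,\cD)$ generates a strongly continuous contraction semigroup
$\hT(t)$ on $\cL_C$, and
\begin{equation}\label{product}
\hT(t)G=\lim_{n\to\infty}V_{t/n}^{\,n}G,\qquad G\in\cL_C,\ t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
We check the hypotheses of Lemma~\ref{chernoff}. By \eqref{key}, $V_\delta$ is a
contraction on $\cL_C$. Since $J_\delta-1=-\delta NJ_\delta$, for $G\in\cD$ we have
\[
\delta^{-1}(V_\delta G-G)-\hL G
=(B_{\La_\delta}-N)(J_\delta G-G)-B_{\X\setminus\La_\delta}G .
\]
By \eqref{Bbound}, the norm of this function is at most
\[
2\|(J_\delta-1)NG\|_C+\int_{\Ga_0}|\eta\setminus\La_\delta|\,|G(\eta)|\,
C^{|\eta|}d\la(\eta),
\]
which tends to $0$ as $\delta\downarrow0$ by dominated convergence. Finally,
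$1-\hL=(1-BJ_1)(1+N)$, and the norm of $BJ_1$ in $\cL_{3C/2}$ is at most $q(3C/2)<1$.
Hence $(1-\hL)\cD$ contains the dense subspace $\cL_{3C/2}$.
\end{proof}

\begin{remark}
We have $\Bbs\subset\cL_{2C}\subset\cD$, and $\Bbs$ is dense in $\cD$ for the norm
$\|(1+N)\,\cdot\,\|_C$, which controls the graph norm of $\hL$. So all three domains
give the same closure, again denoted by $\hL$. In particular, $\hT(t)$ is the
semigroup considered in \cite{FKK}.
\end{remark}

The evolution of correlation functions is the adjoint contraction semigroup
$\hT^*(t)$ on $\cK_C$. To find subspaces on which it is strongly continuous, call
$\alpha\in(0,1)$ \emph{admissible} if $q(\alpha C)\le1$. If $q(C)<1$, all $\alpha$
close to $1$ are admissible. So are all $\alpha$ in the interval $(\alpha_0,1)$ used in
\cite{FKK}, because $q$ is convex and $\alpha_0C$ is chosen there between the smaller
root of $q=1$ and $C$. Let $\Ka$ be the closure of $\cK_{\alpha C}$ in $\cK_C$. Below,
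$M$ stands for constants depending only on $\alpha$, $C$, $z$ and $C_\phi$.

\begin{proposition}\label{inv}
Let $\alpha$ be admissible. Then $\cK_{\alpha C}$ is a $\hT^*(t)$-invariant subspace
of $D(\hL^*)$. The restriction $\hT^{\odot\alpha}(t)$ of $\hT^*(t)$ to $\Ka$ is a
strongly continuous contraction semigroup, generated by the part of $\hL^*$ in $\Ka$.
\end{proposition}

\begin{proof}
Put $c=\alpha C$. Since $\|\cdot\|_c\le\|\cdot\|_C$, \eqref{key} and \eqref{product}
give
\begin{equation}\label{contr}
\|\hT(t)G\|_c\le\|G\|_c,\qquad G\in\cL_C .
\end{equation}
For $G\in\cD$ we have $\|\hL G\|_c\le2\|NG\|_c\le M\|G\|_C$. Therefore
$\cK_c\subset D(\hL^*)$, and $\hT(t)G-G=\int_0^t\hT(s)\hL G\,ds$ shows that
\begin{equation}\label{lip}
\|\hT(t)G-G\|_c\le Mt\|G\|_C ,
\end{equation}
first on $\cD$ and then on $\cL_C$. By duality, \eqref{contr} and \eqref{lip} become
\[
\|\hT^*(t)k\|_{\cK_c}\le\|k\|_{\cK_c},\qquad
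\|\hT^*(t)k-k\|_{\cK_C}\le Mt\|k\|_{\cK_c}.
\]
Invariance and strong continuity pass to the closure, since $\hT^*(t)$ is a
contraction on $\cK_C$. The form of the generator is the general one for a strongly
continuous restriction of an adjoint semigroup \cite[II.2.3, II.2.6]{EN}.
\end{proof}

The rest of this section is not used later. It concerns the approximating operators
of \cite{FKK,FKKZh}, which for $\delta\in(0,1)$ are
\[
\hP_\delta:=\sum_{j\ge0}\delta^jB^{(j)}(1-\delta)^{N-j},
\]
where
\[
B^{(j)}G(\eta):=z^j\sum_{\xi\subset\eta}\int_{\Ga^{(j)}}G(\xi\cup\omega)\,
e_\la\bigl(e^{-E(\cdot,\omega)},\xi\bigr)\,
e_\la\bigl(e^{-E(\cdot,\omega)}-1,\eta\setminus\xi\bigr)\,d\la(\omega).
\]
Note that $B^{(0)}=1$ and $B^{(1)}=B$.

\begin{theorem}\label{thm:appr}
Let $\alpha$ be admissible. Then, with $[\,\cdot\,]$ the integer part,
\begin{equation}\label{rate}
\bigl\|(\hP^*_\delta)^{[t/\delta]}k-\hT^*(t)k\bigr\|_{\cK_C}
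\le M(1+t)\,\delta\,\|k\|_{\cK_{\alpha C}},\qquad k\in\cK_{\alpha C}.
\end{equation}
For every $k\in\Ka$ we have $(\hP^*_\delta)^{[t/\delta]}k\to\hT^{\odot\alpha}(t)k$ in
$\Ka$ as $\delta\downarrow0$, uniformly for $t$ in bounded intervals.
\end{theorem}

\begin{proof}
Since $1-e^{-E(y,\omega)}\le\sum_{x\in\omega}(1-e^{-\phi(y-x)})$, the proof of
\eqref{Bbound} gives $\|B^{(j)}G\|_c\le q(c)^j\bigl\|\binom NjG\bigr\|_c$. So, if
$q(c)\le1$, the $j$-th term of $\hP_\delta G$ has norm at most $\|b_j(N)G\|_c$, where
$b_j(n):=\binom nj\delta^j(1-\delta)^{n-j}$. These weights sum to $1$, hence
$\hP_\delta$ is a contraction on $\cL_C$ and on $\cL_{\alpha C}$.

Now let $c=\alpha C$. As in \cite{FKKZh}, we compare the terms $j=0$ and $j=1$ with
$1-\delta N$ and $\delta B$. The total error has the weight
\[
(b_0-1+n\delta)+(n\delta-b_1)+(1-b_0-b_1)=2(n\delta-b_1)\le2n^2\delta^2 ,
\]
so that $\|(\hP_\delta-1-\delta\hL)G\|_c\le2\delta^2\|N^2G\|_c\le M\delta^2\|G\|_C$
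for $G\in\Bbs$. By \eqref{Bbound}, $\hL$ is bounded from $\cL_b$ to $\cL_a$ whenever
$a<b$. Thus $\hL G\in\cD$ and, by \eqref{contr},
\[
\|(\hT(\delta)-1-\delta\hL)G\|_c
=\Bigl\|\int_0^\delta(\delta-s)\hT(s)\hL^2G\,ds\Bigr\|_c\le M\delta^2\|G\|_C .
\]
Consequently $\hP_\delta-\hT(\delta)$ has norm at most $M\delta^2$ from $\cL_C$ to
$\cL_c$. For $m=[t/\delta]$ write
\[
\hP_\delta^m-\hT(t)=\sum_{i=0}^{m-1}\hP_\delta^{\,m-1-i}
\bigl(\hP_\delta-\hT(\delta)\bigr)\hT(i\delta)
+\bigl(1-\hT(t-m\delta)\bigr)\hT(m\delta).
\]
By contractivity and \eqref{lip}, the norm of this operator from $\cL_C$ to $\cL_c$
is at most $Mm\delta^2+M\delta$. Duality gives \eqref{rate}. The last assertion
follows by density, because $\hP_\delta^*$ and $\hT^*(t)$ are contractions on $\cK_C$
which preserve $\cK_{\alpha C}$.
\end{proof}

\section{Positive definiteness}

\begin{definition}
A function $k\in\cK_C$ is \emph{positive definite} if $\pair Gk\ge0$ for every
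$G\in\cL_C$ with local support such that $KG\ge0$ on $\Ga$.
\end{definition}

By Lenard's theorem \cite{Le,KoKu}, a function $k\in\cK_C$ with $k(\emptyset)=1$ is
positive definite exactly when it is the correlation function of a state, and this
state is unique. Both $N$ and $B_\La$ annihilate the indicator $\ind_{\{\emptyset\}}$,
so $V_\delta$ and $\hT(t)$ fix it, and $\hT^*(t)$ preserves the value $k(\emptyset)$.
The next theorem therefore provides the evolution of states.

\begin{theorem}\label{thm:pos}
Let \eqref{small} hold and let $k\in\cK_C$ be positive definite. Then $\hT^*(t)k$ is
positive definite for all $t\ge0$.
\end{theorem}

\begin{proof}
If $\la(Z)=0$ then, by \eqref{minlos}, for $\la$-a.a.\ $\ga\in\Ga_0$ no subset of $\ga$
lies in $Z$, and $\ga\cup x\notin Z$ for a.a.\ $x$. In particular, $K$ respects
equality and convergence almost everywhere on $\Ga_0$. Hence
\[
\cP:=\bigl\{G\in\cL_C\bigm|KG\ge0\ \ \la\text{-a.e.\ on }\Ga_0\bigr\}
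\]
is a closed cone in $\cL_C$. We claim that $V_\delta\cP\subset\cP$.

Let $G\in\cP$. If each point of $\ga\in\Ga_0$ is kept independently with probability
$p$, then a given $\eta\subset\ga$ survives with probability $p^{|\eta|}$. Thus
\[
K(p^NG)(\ga)=\sum_{\xi\subset\ga}p^{|\xi|}(1-p)^{|\ga\setminus\xi|}\,KG(\xi),
\qquad 0\le p\le1 .
\]
Since $(1+\delta n)^{-1}=\int_0^1(u^\delta)^n\,du$, it follows that
$F:=KJ_\delta G\ge0$ a.e. Next, $J_\delta G\in\cD$, so \eqref{KB} applies to it at
$\la$-a.a.\ $\ga\in\Ga_0$, and the sum there equals $F(\ga\cup x)-F(\ga)$. As
$\La_\delta$ has volume $1/(z\delta)$, we get
\[
KV_\delta G(\ga)=z\delta\int_{\La_\delta}\Bigl[\bigl(1-e^{-E(x,\ga)}\bigr)F(\ga)
+e^{-E(x,\ga)}F(\ga\cup x)\Bigr]dx\ge0
\]
almost everywhere. This proves the claim, and \eqref{product} gives
$\hT(t)\cP\subset\cP$.

It remains to see that $\pair Hk\ge0$ for all $H\in\cP$. For bounded $\La$ the function
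$\ind_{\Ga_\La}K^{-1}|KH|$ coincides with $\ind_{\Ga_\La}H$ a.e., and its $K$-transform
$\ga\mapsto|KH|(\ga\cap\La)$ is non-negative on all of $\Ga$. Hence
$\pair{\ind_{\Ga_\La}H}k\ge0$, and we let $\La\uparrow\X$. Taking $H=\hT(t)G$ we obtain
$\pair G{\hT^*(t)k}\ge0$ for all $G\in\cP$.
\end{proof}

\begin{remark}
In \cite{FKK} the test functions may belong to $\cL_c$ for any $c>1$. This makes no
difference. Indeed, let $k\in\cK_C$ be positive definite and put
$\rho(\eta):=\int_{\Ga_\La}(-1)^{|\xi|}k(\eta\cup\xi)\,d\la(\xi)$. By \eqref{minlos},
$\int_{\Ga_\La}F\rho\,d\la=\pair{\ind_{\Ga_\La}K^{-1}F}k\ge0$ for bounded $F\ge0$, so
$\rho\ge0$ a.e.\ on $\Ga_\La$. Also by \eqref{minlos},
$k(\eta)=\int_{\Ga_\La}\rho(\eta\cup\xi)\,d\la(\xi)$ there. Hence
$\int Gk\,d\la=\int_{\Ga_\La}(KG)\rho\,d\la$ for every $G$ supported in $\Ga_\La$ for
which the left-hand side exists, and this is non-negative if $KG\ge0$.
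\end{remark}

\section{Ergodicity}

Following \cite{FKK}, we look first at functions which vanish at the empty
configuration.

\begin{proposition}\label{decay}
If $r\in\cK_C$ and $r(\emptyset)=0$, then
\[
\|\hT^*(t)r\|_{\cK_C}\le e^{-(1-q(C))t}\|r\|_{\cK_C},\qquad t\ge0 .
\]
\end{proposition}

\begin{proof}
Write $q=q(C)$ and $G^\circ:=G-G(\emptyset)\ind_{\{\emptyset\}}$. Since $V_\delta$ fixes
$\ind_{\{\emptyset\}}$, we have $(V_\delta G)^\circ=(V_\delta G^\circ)^\circ$. The
fraction in \eqref{key} does not increase with $|\eta|$, therefore
\[
\|(V_\delta G)^\circ\|_C\le\|V_\delta G^\circ\|_C
\le\frac{1+q\delta}{1+\delta}\,\|G^\circ\|_C .
\]
By \eqref{product}, $\|(\hT(t)G)^\circ\|_C\le e^{-(1-q)t}\|G\|_C$. It remains to note
that $\pair G{\hT^*(t)r}=\pair{(\hT(t)G)^\circ}r$.
\end{proof}

Recall that the Gibbs measures for $\phi$ and $z$ are the states $\mu$ which satisfy
the Georgii--Nguyen--Zessin equation \cite{NZ}
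\begin{equation}\label{gnz}
\int_\Ga\sum_{x\in\ga}h(x,\ga\setminus x)\,d\mu(\ga)
=z\int_\Ga\int_\X e^{-E(x,\ga)}h(x,\ga)\,dx\,d\mu(\ga)
\end{equation}
for all measurable $h\ge0$.

\begin{theorem}\label{thm:erg}
Let \eqref{small} hold, let $z\le\nu Ce^{-CC_\phi}$ for some $\nu\in(0,1)$, and let
$\mu$ be a Gibbs measure for $\phi$ and $z$. Then $0\le k_\mu(\eta)\le z^{|\eta|}$ and,
for every $k_0\in\cK_C$ with $k_0(\emptyset)=1$,
\[
\|\hT^*(t)k_0-k_\mu\|_{\cK_C}\le e^{-(1-\nu)t}\|k_0-k_\mu\|_{\cK_C},\qquad t\ge0 .
\]
\end{theorem}

\begin{proof}
Let $G\ge0$ be supported in $\Ga^{(n)}$. Applying \eqref{gnz} $n$ times and using
$e^{-E}\le1$, we get $\int KG\,d\mu\le z^n\int G\,d\la$. Hence $k_\mu$ exists,
$k_\mu(\emptyset)=1$, and $0\le k_\mu(\eta)\le z^{|\eta|}\le C^{|\eta|}$.

Now take $0\le G\in\cD$ and $h(x,\ga)=\sum_{\xi\Subset\ga}G(\xi\cup x)$. The left-hand
side of \eqref{gnz} is $\int K(NG)\,d\mu$. The right-hand side is $\int K(BG)\,d\mu$
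by \eqref{KB}, which holds $\mu$-a.e.\ because $B^+G\in\cL_C$. By \eqref{corr}, this
means that $\pair{\hL G}{k_\mu}=0$. By linearity and closure the same is true on the
whole domain of $\hL$, so $\hT^*(t)k_\mu=k_\mu$. Since $q(C)\le\nu$,
Proposition~\ref{decay} with $r=k_0-k_\mu$ completes the proof.
\end{proof}

\begin{remark}
For $k_0\in\Ka$ this is \cite[Theorem 5.3]{FKK}. The condition $zC_\phi<(2e)^{-1}$,
under which the Gibbs measure is introduced there, plays no role in our proof. The
normalization $k_0(\emptyset)=1$ is implicit in \cite{FKK}, where the proof uses that
$k_0-k_\mu$ vanishes at $\emptyset$. It cannot be dropped, since the value at
$\emptyset$ is conserved.
\end{remark}

\end{document}
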